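# Truthful-in-Expectation Mechanisms with an Asymptotically Optimal Fair-Share Guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much ex-post fairness is lost to incentives when indivisible goods are divided among $n$ agents with additive valuations. Babaioff, Feige and Manaker Morag gave a truthful-in-expectation (TIE) mechanism that always gives each agent an $\Omega(1/\log n)$ fraction of her truncated proportional share (TPS), and hence of her maximin share (MMS). Ma, Tao and Wang raised the fraction to $1/6$. Even with public valuations, no algorithm can guarantee more than $n/(2n-1)$ of the TPS.

We show that TIE mechanisms reach this limit asymptotically. We construct an exactly TIE mechanism that allocates all goods, is ex-ante proportional, and gives every agent $1/2-o(1)$ of her TPS in every realized allocation. In both earlier mechanisms, the probability that an agent receives a good depends only on the reported rankings. We prove that this restriction limits the guarantee to $(3-\sqrt5)/2+o(1)\approx0.382$.

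## 1 Introduction

Suppose that $m$ indivisible goods must be divided, without payments, among $n$ equally entitled agents with additive valuations. Share-based fairness promises each agent a fraction of a benchmark computed from her own valuation. The best-known benchmark is the *maximin share* (MMS) [B11]. The *truncated proportional share* (TPS) [BEF22] is at least as large and is easy to compute. With public valuations, the best possible TPS guarantee is exactly $n/(2n-1)$ [BEF22]. The upper bound comes from $2n-1$ identical goods, where some agent gets at most one good and the TPS is $(2n-1)/n$ goods.

With private valuations, deterministic truthful mechanisms that allocate all goods fail badly. Already for two agents, their guarantee tends to zero as $m$ grows [ABCM17]. Attention has therefore turned to randomized mechanisms that are *truthful in expectation* (TIE) and fair in every realized allocation.

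Bu and Tao [BT25] obtained $1/n$ of the MMS. Babaioff, Feige and Manaker Morag [BFM26] obtained $\Omega(1/\log n)$ of the TPS. For two agents they obtained the optimal $2/3$, so incentives cost nothing in that case. They conjectured that a constant is possible for all $n$, and Ma, Tao and Wang [MTW26] proved this with the constant $1/6$. This leaves open whether truthfulness costs a constant factor of the TPS when there are many agents. We show that it does not.

### 1.1 Our Results

**Theorem 1.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds for all $n\ge n_0$ and all $m$. There is a mechanism for $n$ additive agents that allocates all goods, is TIE, is ex-ante proportional, and is $(1/2-\varepsilon)$-TPS ex-post. In particular, it is $(1/2-\varepsilon)$-MMS ex-post.*

The incentive guarantee is exact, and the fairness guarantee holds with probability one at every profile. Together with the bound $n/(2n-1)$, the theorem determines the asymptotic ratio.

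**Corollary 2.** *The best ex-post TPS guarantee of TIE mechanisms tends to $1/2$ as $n\to\infty$. This equals the limit without incentive constraints.*

The *marginals* of a mechanism are the probabilities with which each agent receives each good. The mechanisms of [BFM26] and [MTW26] that are exactly TIE on unrestricted reports choose their marginals from rankings alone. No better rounding of such marginals can give Theorem 1.

**Proposition 3.** *Let $\alpha>(3-\sqrt5)/2$. For all large $n$, no mechanism whose marginals depend only on the reported rankings is $\alpha$-TPS ex-post. This holds even for non-truthful mechanisms.*

Theorem 1 is an existence result. Our proof gives no explicit $n_0$, and we do not claim that the lottery can be computed in polynomial time. The $1/6$ mechanism of [MTW26] works for every $n$, runs in polynomial time, and is also ex-ante envy-free.

### 1.2 Overview of Our Proofs

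As in [AY14, BT25, BFM26, MTW26], we first fix truthful marginals and then find a fair lottery that has those marginals.

**The fractional mechanism.** We start from equal division and let each agent make two choices.

First, she pays a small levy, which is shared among the others, on goods outside an *exempt set* of her choice. If she exempts $n-e$ goods, the rate is of order $1/\sqrt e$. At this rate her best choice separates the goods at the threshold we need. Every exempt good is worth half her TPS. A $1/e$ share of the remaining goods, which we call a *slice*, can be rounded to about half her TPS.

Second, she may buy extra probability of goods that few others want, at half her TPS per unit. The TPS is a minimum of linear functions of her values. We can therefore charge this price truthfully by letting her choose the cheapest way to pay.

**The implementation.** Up to a few exceptions, each agent receives either one sufficiently valuable good or a slice. The difficulty lies in the *bulk*, the goods that almost everybody exempts, because their marginals may have no slack. Section 4 gives a lemma that redistributes the bulk after all other decisions are made, while preserving marginals exactly. There are then two cases.

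- In *dispersed* profiles, the proceeds of the levy remove the need for large slices. Small slices can be sampled independently and controlled by a fourth-moment bound.
- In *near-consensus* profiles, large slices are unavoidable. We let agents of one type at a time take them. Agents of rare types are served in separate low-probability rounds, by a cut-and-choose argument against the average valuation of the others.

### 1.3 Additional Related Work

Our fractional mechanism is an average of two-agent exchanges of the competitive scoring rule form of Freeman, Witkowski, Vaughan and Pennock [FWVP24]. The rule of [MTW26] also has this form. In our rule the menu of each exchange is cardinal, and it is set by the agents who do not take part in that exchange.

Deficiencies, and compensation by a share inversely proportional to the deficiency, come from [BFM26]. Separating high-value goods from compensation, and spreading out compensated agents by prefix constraints, are used in [MTW26]. Our rounding tools come from [BCKM13, BEF22].

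Without incentives, [BEF22] combine ex-ante proportionality with $1/2$-TPS ex-post. Theorem 1 matches this asymptotically. Algorithms that see only rankings cannot beat $O(1/\log n)$ of the MMS [ABM16]. TIE mechanisms for chores are studied in [LTWZ26].

### 1.4 Discussion

For the MMS, Babaioff and Frosh [BF26] show that TIE mechanisms cannot exceed $9/10$, although without incentives the optimal ratio tends to one. Thus the two benchmarks behave differently: in the limit, incentives lower the MMS ratio but not the TPS ratio. The asymptotic TIE ratio for the MMS now lies between $1/2$ and $9/10$. It remains open whether TIE mechanisms attain exactly $n/(2n-1)$ of the TPS for every $n$.

## 2 Preliminaries

Let $M$ be the set of goods. For a vector $y$ indexed by goods, write $y(S)=\sum_{g\in S}y_g$, $|y|=y(M)$ and $v_i(y)=\sum_g v_i(g)y_g$. We write $\mathbf 1_S$ for the indicator of $S$, and $\operatorname{avg}$ for an average over agents. A *prefix* for an agent is a set of her most valuable goods, with ties broken by index.

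A mechanism maps reports to a lottery over allocations. If $x$ is its matrix of marginals, agent $i$ has expected value $v_i(x_i)$. The mechanism is *TIE* if truthful reporting maximizes this value for all reports of the others. It is *ex-ante proportional* if $v_i(x_i)\ge v_i(M)/n$. It is *$\alpha$-TPS ex-post* if every allocation in the support gives every agent $i$ at least $\alpha\,\mathrm{TPS}_i$, where
$$\mathrm{TPS}_i=\min_{B\subseteq M,\ |B|<n}\frac{v_i(M\setminus B)}{n-|B|}.$$

From Section 3.2 through Section 6 we assume that $m>n$ and that all values are positive. Section 7 removes both assumptions. We scale each valuation so that $\mathrm{TPS}_i=1$, and say that $i$ *accepts* $g$ if $v_i(g)\ge1/2$.

Let $B_i^*=\{g:v_i(g)>1\}$ and $d_i=n-|B_i^*|$. Then $d_i\ge1$, since otherwise every ratio above would exceed $1$. For a minimizing $B$,
$$n\le |B_i^*|+v_i(M\setminus B_i^*)=\sum_g\min(v_i(g),1)\le |B|+v_i(M\setminus B)=n.$$
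Hence
$$v_i(M\setminus B_i^*)=d_i,\qquad \sum_g\min(v_i(g),1)=n. \tag{1}$$

**Lemma 2.1** ([BCKM13]). *Let $E$ be a finite set, let $y\in[0,1]^E$, and fix two laminar families on $E$. There is a random set $X\subseteq E$ with marginals $y$ such that $|X\cap A|\in\{\lfloor y(A)\rfloor,\lceil y(A)\rceil\}$ always, for every $A$ in either family.*

Suppose that one family contains all prefixes of the strictly fractional coordinates, sorted by decreasing nonnegative weight. Summation by parts shows that the weight of $X$ differs from its mean by at most the largest weight of such a coordinate. We call this *faithful rounding*, following [BEF22].

**Lemma 2.2** (bag filling). *Suppose that $r$ additive agents value each good at most $1$, and each values a set of goods at least $r-1/2$. Then they can be given disjoint subsets of it, each worth at least $1/2$ to its owner.*

*Proof.* If some agent values a single good at least $1/2$, give it to her. Otherwise fill a bag until some agent values it at least $1/2$, and give it to her. Every other agent loses at most $1$. Continue by induction. ∎

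## 3 Designing the Truthful Fractional Mechanism

### 3.1 Rankings Are Not Enough

*Proof of Proposition 3.* Fix $a$ with $(3-\sqrt5)/2<a<\min(\alpha,1/2)$, and let $m=\lceil n/a\rceil$. Let all agents rank the goods by index. Some agent receives, in expectation, fewer than one of the first $n-1$ goods.

Give her value $1$ for each of those goods and value $1/(m-n+1)$ for each other good. Her TPS is $1$. Let every other agent value all goods equally. One good is worth at most an $a$ fraction of such an agent's TPS, so each of them needs two goods.

With positive probability the special agent gets none of the first $n-1$ goods. Her value is then at most $(m-2n+2)/(m-n+1)$. This tends to $(1-2a)/(1-a)$, which is less than $a$. ∎

### 3.2 Exempt Sets and Levies

Fix $\theta<1/100$ with $1/\theta$ an integer, and put $K=(\ln n)^{1/10}$. Throughout, $n$ is large in terms of $\theta$. Define
$$\omega(0)=1,\qquad \omega(e+1)=\frac{2e+2}{2e+1}\,\omega(e).$$
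Then $\omega(e)=4^e/\binom{2e}{e}\le2\sqrt e$ for $e\ge1$.

Let $T_i$ be agent $i$'s prefix of size $n$. Her *exempt set* $S_i$ is a prefix that minimizes $v_i(M\setminus S)/\omega(n-|S|)$ over all sets with $|S|\le n$. Her *deficiency* is $e_i=n-|S_i|$, and we put $V_i=v_i(M\setminus S_i)$. Her *levy* is the vector
$$\pi_i=\frac12\,\mathbf 1_{M\setminus T_i}+\frac{1}{2\omega(e_i)}\,\mathbf 1_{M\setminus S_i}.$$
It minimizes her value among all levies that a report can produce. It vanishes on $S_i$, and its entries are at most $1$.

**Lemma 3.1.** *Agent $i$ accepts every good of $S_i$, and $B_i^*\subseteq S_i$. We have $e_i\le V_i\le2e_i+1$, so she accepts at most $4e_i+2$ other goods. If $e_i\ge1$, every good outside $S_i$ is worth at most $V_i/(2e_i)$ to her.*

*Proof.* Drop the index $i$. The definition of the TPS gives $V\ge e$.

For $g\in S$, comparing $S$ with $S\setminus\{g\}$ gives $V\le(2e+1)v(g)$. Hence $(2e+2)v(g)\ge V+v(g)\ge e+1$, so she accepts $g$. For $g\notin S$ and $e\ge1$, comparing $S$ with $S\cup\{g\}$ gives $v(g)\le V/(2e)$.

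Suppose that $j=|B^*\setminus S|\ge1$. Then $S\subset B^*$ and $d=e-j\ge 1$. By (1), $V\le jV/(2e)+e-j$, which contradicts $V\ge e$. So $B^*\subseteq S$.

Finally, if all goods of $S$ are worth at least $1$, then (1) gives $V=e$. Otherwise $V\le(2e+1)v(g)<2e+1$ for some $g\in S$. ∎

### 3.3 Purchases

Let $Z$ be a set of goods *on sale*. An *option* is a triple $(b,\lambda,B)$ with
$$0\le b\le K\mathbf 1_Z,\qquad 0\le\lambda\le\tfrac34,\qquad |B|<n,\qquad |b|\le2\lambda(n-|B|).$$
An agent who takes this option receives $b$ and pays $\lambda\mathbf 1_{M\setminus B}$. Let $Z^+$ be the set of goods of $Z$ that she accepts. We again drop her index.

**Lemma 3.2.** *There is an optimal option with $b$ supported on $Z^+$, $B\subseteq S$ and $|b|=2\lambda(n-|B|)$. It can be chosen so that the vector $u=\mathbf 1_S-\lambda\mathbf 1_{S\setminus B}+b$ satisfies one of the following:*

1. *$|u|\ge n$;*
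2. *$\lambda<1/2$, $B=B^*$ and $b=K\mathbf 1_{Z^+}$.*

*Moreover, $|u|=n-(1-\lambda)e+|b|/2$.*

*Proof.* The formula for $|u|$ follows from $B\subseteq S$ and $|b|=2\lambda(n-|B|)$. Since $v(M\setminus B)\ge n-|B|$, an option is worth at most $\sum_g b_g(v(g)-1/2)$. By (1), equality holds when $B=B^*$ and $|b|=2\lambda d$. Note also that $d\ge e$.

Suppose that $K|Z^+|\le3d/2$. Then $b=K\mathbf 1_{Z^+}$, $B=B^*$, $\lambda=|b|/(2d)$ is optimal. If $\lambda\ge1/2$, then $|b|/2=\lambda d\ge(1-\lambda)e$, so $|u|\ge n$.

Now suppose that $K|Z^+|>3d/2$, and take an optimal option. By dropping goods she does not accept and lowering $\lambda$, we may assume that $b$ is supported on $Z^+$ and $|b|=2\lambda(n-|B|)$. We may also assume that $B$ is a prefix.

If $|b|\le3d/2$, enlarge $b$ within $Z^+$ to mass $3d/2$ and take $B=B^*$, $\lambda=3/4$. This is no worse.

If $|b|>3d/2$, then $B\subsetneq B^*$. While $\lambda\le3/8$, add the next good $g$ to $B$ and raise $\lambda$ to keep $|b|$ fixed. This at most doubles $\lambda$. It is no worse, because (1) gives $v(M\setminus B)\le(n-|B|)v(g)$.

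In both cases we end with $\lambda>3/8$ and $|b|/2\ge3d/4\ge(1-\lambda)e$. So $|u|\ge n$. ∎

### 3.4 The Mechanism

For distinct agents $i,j$, let $Z_{ij}=Z_{ji}$ be the set of goods $g$ such that

- at most $n/K^3$ agents outside $\{i,j\}$ accept $g$, and
- $\sum_{l\notin\{i,j\}}\pi_l(g)\ge n/K$.

Let $(b,\lambda,B)$ be the option of Lemma 3.2 for agent $i$ and the set $Z_{ij}$, selected by a fixed rule that depends only on $v_i$ and $Z_{ij}$. Put $\mathrm{tr}_{ij}=-\theta\pi_i+b-\lambda\mathbf 1_{M\setminus B}$. The marginals of our mechanism are
$$x_i=\frac1n\Big(\mathbf 1_M+\frac1{n-1}\sum_{j\ne i}(\mathrm{tr}_{ij}-\mathrm{tr}_{ji})\Big). \tag{2}$$

Call a good *rare* if at most $n/K^3+2$ agents accept it. Only rare goods are ever bought. Write $\bar\pi_i=\frac1{n-1}\sum_{j\ne i}\pi_j$.

**Lemma 3.3.** *For each agent $i$ there are $w_i\in[0,1]$ and nonnegative vectors $\rho_i,b_i$ such that*
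$$nx_i\ \ge\ w_i\mathbf 1_{S_i}+\rho_i+\big((1-4\theta)w_i+\theta\big)\mathbf 1_{M\setminus S_i}+\tfrac\theta2\,\bar\pi_i, \tag{3}$$
*and the following hold.*

- *(a) $|\rho_i|\ge(1-w_i)n$, and $\frac14(1-w_i)\mathbf 1_{S_i}\le\rho_i\le(1-w_i)\mathbf 1_{S_i}+b_i$.*
- *(b) The entries of $b_i$ are at most $K$, and it is supported on rare goods that $i$ accepts. If $w_i<1$, then $b_i\neq0$.*
- *(c) If $w_i>0$, then at most $2e_i/K$ goods of $S_i$ lie in $\bigcap_{j\neq i}Z_{ij}$.*
- *(d) $nx_{ig}\ge1/4$ on $S_i$. Also $nx_{ig}\le K+2$ for all $g$, and $nx_{ig}\le2$ if $g$ is not rare.*

*Proof.* Fix $j$, and consider $i$'s option for $Z_{ij}$. Define $w$ as follows.

- If $b=0$, put $w=1$.
- If $b\ne0$ and $|u|\ge n$, put $w=0$.
- Otherwise put $w=(n-|u|)/e=1-\lambda-|b|/(2e)$.

Let $\rho=u-w\mathbf 1_S$. In each case $|\rho|\ge(1-w)n$ and $\rho\le(1-w)\mathbf 1_S+b$. On $S$ we have $\rho\ge(1-w)/4$. In the third case this is because $\rho\ge|b|/(2e)=\lambda d/e\ge\lambda$ and $1-w=\lambda+|b|/(2e)$.

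If $w>0$, then $K|Z^+|=|b|\le2e$, $\lambda<1/2$ and $w\le1-\lambda$. So in all cases $1-\lambda-\theta\ge(1-4\theta)w+\theta$. Therefore
$$\mathbf 1_M+\mathrm{tr}_{ij}\ge w\mathbf 1_S+\rho+((1-4\theta)w+\theta)\mathbf 1_{M\setminus S}.$$
Average $w,\rho,b$ over $j$ to obtain $w_i,\rho_i,b_i$.

The average of $-\mathrm{tr}_{ji}$ is at least $\theta\bar\pi_i$ minus the average purchase of $i$'s partners. If a partner buys $g$, then $g$ is rare and $\bar\pi_i(g)\ge1/K$. The average purchase of $g$ is then at most $2/K^2\le\theta\bar\pi_i(g)/2$. This proves (3) and (a)–(c). Part (d) follows from (2), (3) and (a). ∎

**Lemma 3.4.** *The matrix $x$ is a fractional allocation. Every mechanism with marginals (2) is TIE and ex-ante proportional.*

*Proof.* The entries are nonnegative by (3), and each column sums to $1$ by antisymmetry. Neither $Z_{ij}$ nor $\mathrm{tr}_{ji}$ depends on $i$'s report. Truthful reporting maximizes $v_i(\mathrm{tr}_{ij})$ for every $j$ at once, so the mechanism is TIE. Agent $j$'s trade is also available to $i$, so $v_i(\mathrm{tr}_{ij})\ge v_i(\mathrm{tr}_{ji})$. This gives proportionality. ∎

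## 4 Implementing the Fractional Mechanism

### 4.1 Safe Vectors and Plans

A vector $y\in[0,1]^M$ is *safe* for $i$ if it has mass at least $1$ on goods that she accepts, or if
$$v_i(y)-\max\{v_i(g):0<y_g<1\}\ge\tfrac12-10\theta.$$
The maximum of the empty set is $0$. A *plan* is a finitely supported random family $(y_i)$ of safe vectors with $\sum_iy_i\le\mathbf 1_M$ always and $\mathbb E\,y_i\le x_i$ for all $i$.

**Lemma 4.1.** *If a plan exists, then $x$ is the matrix of marginals of a lottery over $(1/2-10\theta)$-TPS allocations.*

*Proof.* Sample the plan and apply Lemma 2.1 to agent–good pairs. One family has a set for each good. The other consists of each agent's prefixes among her strictly fractional coordinates. Each agent then receives a good she accepts, or value at least $1/2-10\theta$ by faithful rounding.

The resulting marginals $x'$ satisfy $x'\le x$. Give each unallocated good $g$ to agent $i$ with probability proportional to $x_{ig}-x'_{ig}$. ∎

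For $e_i\ge1$, agent $i$'s *slice* is
$$\varphi_i=\frac{1-8\theta}{e_i}\,\mathbf 1_{M\setminus S_i}.$$
By Lemma 3.1, its value exceeds that of its best good by at least $(1/2-8\theta)V_i/e_i\ge 1/2-8\theta$. This margin stays above $1/2-9\theta$ if we scale the slice by $1-o(1)$ or delete $o(e_i)$ goods from it.

Let $\hat q_i=(w_i+\theta)e_i/n$, rounded to $1$ if it exceeds $1-\theta$. Then $\hat q_i\le2e_i/n$ and
$$n\hat q_i\varphi_i\le(1-3\theta)\big((1-4\theta)w_i+\theta\big)\mathbf 1_{M\setminus S_i}. \tag{4}$$

### 4.2 Redistributing the Bulk

**Lemma 4.2.** *There is an absolute constant $\gamma>0$ with the following property. Let $I$ be a set of agents and $U$ a set of goods with $n/2\le|U|\le2n$. Let $z$ be an $I\times U$ matrix with entries in $\{0\}\cup[\frac1{8n},\frac2n]$. Suppose that each row has at least $n/4$ nonzero entries, and that each column has at least $(1-\gamma)n$ nonzero entries and sum at least $1-\gamma$.*

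*Let $\chi_i\ge0$ and $\ell_g\in[0,1]$ be finitely supported random variables with*
$$\mathbb E\chi_i=1,\qquad \mathbb E|\chi_i-1|\le\gamma,\qquad \mathbb E\ell_g=\sum_iz_{ig}.$$
*Suppose that always $\sum_i|\chi_i-1|\le\gamma n$ and $\sum_i\chi_iz_i(U)=\sum_g\ell_g$.*

*Then there is a random matrix $Y\ge0$, determined by $(\chi,\ell)$ and vanishing wherever $z$ does, with row sums $\chi_iz_i(U)$, column sums $\ell_g$, and $\mathbb EY=z$.*

*Proof.* Call $Y$ *admissible* if it has all these properties except possibly $\mathbb EY=z$. Let $\mathcal Z$ be the set of matrices that have the same support, row sums and column sums as $z$, and differ from $z$ by at most $1/(16n)$ in each entry. We will show that for every $z'\in\mathcal Z$, some admissible $Y$ has $\mathbb EY$ within $1/(16n)$ of $z'$ in each entry.

This suffices. The expectations of admissible matrices form a compact convex set. Given a linear functional $\psi$, let $z'$ minimize $\psi$ on $\mathcal Z$, and take the corresponding $Y$. Then $z-(\mathbb EY-z')\in\mathcal Z$, so $\psi(\mathbb EY)\le\psi(z)$. Hence no hyperplane separates $z$ from that set.

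Fix $z'\in\mathcal Z$. The matrix $(\chi_iz'_{ig})$ has the required row sums, and its column sums are $1\pm4\gamma$. Let $Q=\{g:\ell_g<1-\sqrt\gamma\}$. Since $\sum_g(1-\ell_g)\le6\gamma n$, we have $|Q|\le6\sqrt\gamma\,n$. Markov's inequality gives $\Pr[g\in Q]\le\sqrt\gamma$.

Scale each column in $Q$ to have sum $\ell_g$. Then scale the part of each row outside $Q$ to restore its row sum. As $z_i(U)\ge1/32$, these row factors are $1+O(\sqrt\gamma)$. Each column $g\notin Q$ now falls short of $\ell_g$ by a signed amount $\delta_g=O(\sqrt\gamma)$, and these amounts sum to zero.

For each unordered pair $g,g'\notin Q$, at least $n/2$ rows have $\chi_i\ge1/2$ and nonzero entries in both columns. Move the signed amount $(\delta_g-\delta_{g'})/|U\setminus Q|$ from column $g'$ to column $g$, divided equally among those rows. This corrects every column and preserves every row sum. It changes each entry by $O(\sqrt\gamma/n)$, so all entries remain nonnegative when $\gamma$ is small.

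Finally, $\mathbb E[\chi_i\mathbf 1_{g\in Q}]\le\gamma+\sqrt\gamma$. Hence $|\mathbb EY_{ig}-z'_{ig}|=O(\sqrt\gamma/n)$, as required. ∎

### 4.3 The Two Cases

Put
$$G_i=\bar\pi_i(S_i),\qquad \Phi=\min_i(e_i+G_i).$$
Up to a constant factor, $G_i/n$ is the extra probability of exempt goods that $i$ gains from the levies of the others.

**Proposition 4.3.** *For all large $n$, every profile has a plan.*

If this fails, there is a sequence of profiles without plans in which $n\to\infty$. After passing to a subsequence, either $\Phi\to\infty$ or $\Phi=O(1)$. Sections 5 and 6 construct plans in these two cases, after passing to further subsequences, and so prove the proposition. Asymptotic notation refers to the sequence. It is uniform over agents, goods and outcomes, and its constants may depend on $\theta$ and on the sequence. Constants in $O(\eta)$ are absolute.

## 5 Dispersed Profiles

In this section $\Phi\to\infty$.

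### 5.1 Independent Slices

Let $\beta_i$ equal $nx_i$ on $S_i$ and $\rho_i$ elsewhere. The vector $a_i=\beta_i/|\beta_i|$ is safe. By (3),
$$|\beta_i|\ge n-w_ie_i+\theta G_i/2.$$
Put $q_i=0$ if $\theta G_i\ge4e_i$, and $q_i=\hat q_i$ otherwise. Agents with $q_i>0$ have $G_i=O(e_i)$, and hence $e_i=\Omega(\Phi)$.

Let $X_i$ be independent Bernoulli variables with means $q_i$. Give agent $i$ her slice if $X_i=1$, and $a_i$ otherwise. Let $L_g$ be the total amount of good $g$ that is handed out.

Define $\xi_i$ by $(1-q_i)a_i=(1-\xi_i)\beta_i/n$. When $q_i<1$, we have
$$|\beta_i|-n(1-q_i)\ge\theta(e_i+G_i)/8. \tag{5}$$
Thus $\xi_i=\Omega((e_i+G_i)/n)$ for every $i$.

In expectation, agent $i$ leaves unused at least $\xi_i/(4n)$ of her marginal on each good of $S_i$. By (3) and (4), she leaves at least $3\theta^2/n$ on each other good. With $\bar\xi=\operatorname{avg}\xi_i$, it follows that
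$$1-\mathbb EL_g\ge3\theta^2\max\big(\bar\xi,\ |\{i:g\notin S_i\}|/n\big). \tag{6}$$

**Lemma 5.1.** *With probability $1-o(1)$, we have $\max_g|L_g-\mathbb EL_g|=o(1)$. This remains true after conditioning on the value of any one $X_i$.*

*Proof.* Only agents with $0<q_i<1$ contribute, and the sums below range over them. Let $T^*$ be the set of goods that lie in more than $n/2$ of the sets $T_j$. We have $\sum_j|S_i\setminus T_j|\le2nG_i$ and $|T_j\setminus S_i|=|S_i\setminus T_j|+e_i$. Therefore
$$|S_i\triangle T^*|=O(G_i+e_i)=O(e_i). \tag{7}$$

Write $\varphi_i=(1-8\theta)(\mathbf 1_{M\setminus T^*}+c_i)/e_i$, where $c_i$ has $O(e_i)$ nonzero entries, each equal to $\pm1$. The deviation of $L_g$ has three parts.

The first part is a bounded multiple of $\sum_i(X_i-q_i)/e_i$. This sum does not depend on $g$, and its variance is $O(1/\Phi)$.

For the other two parts we use
$$\mathbb E\Big(\sum_i(X_i-q_i)s_i\Big)^4\le\sum_iq_is_i^4+3\Big(\sum_iq_is_i^2\Big)^2.$$
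For $s_i=c_{ig}/e_i$, we have $\sum_iq_is_i^2=O(1/\Phi)$ for each $g$, and $\sum_g\sum_iq_is_i^2=O(1)$. So the fourth moments, summed over all goods, total $O(1/\Phi)$. For $s_i=a_{ig}$, we have $a_{ig}=O(K/n)$ and $|a_i|=1$. So the fourth moments total $O(K^3/n)$.

Markov's inequality proves the first claim. Changing one $X_i$ changes each $L_g$ by $O(1/\Phi+K/n)$, which proves the second. ∎

We will condition on an event that has probability $1-o(1)$ given either value of any one $X_i$. This changes each $q_i$ by a factor $1+o(1)$. By (3), (4) and (5), the expected vector of each agent remains at most $x_i$.

If $\bar\xi$ is bounded away from zero along a subsequence, condition on the event of Lemma 5.1. By (6), no good is overallocated, so we have a plan.

### 5.2 The Case $\bar\xi\to0$

Now $\operatorname{avg}(e_i+G_i)=o(n)$. Fix a small absolute constant $\eta>0$. Let the *bulk* $U$ be the set of goods that lie in at least $(1-\eta)n$ exempt sets.

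Let $f_g$ be the fraction of agents who exempt $g$. Since $|S_i\setminus S_j|\le|S_i\setminus T_j|+e_j$,
$$\sum_gf_g(1-f_g)=\operatorname{avg}_{i,j}|S_i\setminus S_j|=o(n).$$
Also $\sum_gf_g=n-o(n)$. It follows that $n-o(n)\le|U|\le2n$ and $\operatorname{avg}|U\setminus S_i|=o(n)$.

Let $\sigma=|U|-\sum_{g\in U}L_g$. By (6),
$$\mathbb E\sigma=\Omega(\operatorname{avg}(e_i+G_i))\to\infty.$$
Since $U\subseteq T^*$, (7) shows that each $X_i$ changes $\sigma$ by $O(1)$. Hence $\operatorname{Var}\sigma=O(\sum_iq_i)=O(\mathbb E\sigma)$.

Condition on the following three events:

- the event of Lemma 5.1;
- $|\sigma-\mathbb E\sigma|\le\mathbb E\sigma/2$;
- $\sum_iX_i\le\eta n$.

Each has probability $1-o(1)$, also given any one $X_i$. Write $\mathbb E'$ and $q_i'$ for the conditional expectations and probabilities. By (6), no good outside $U$ is overallocated.

Let $I$ be the set of agents with $\xi_i+q_i\le\eta$ and $|U\setminus S_i|\le n/2$. It contains $n-o(n)$ agents. For $i\in I$ and $g\in U$, put
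$$z_{ig}=(1-q_i')a_{ig},\qquad \chi_i=\frac{1-X_i}{1-q_i'}.$$
No good of $U$ is rare. By Lemma 3.3(d), $z$ has the entries required in Lemma 4.2, and its column sums are $1-O(\eta)$. Also $\mathbb E'|\chi_i-1|=O(\eta)$ and $\sum_i|\chi_i-1|=O(\eta)n$.

Let $L^0_g=L_g-\sum_i\chi_iz_{ig}$ be the rest of the load on $g$. Both $L_g^0$ and $1-\mathbb E'L_g$ are nonnegative and $O(\eta)$. Define
$$\ell_g=1-L^0_g-(1-\mathbb E'L_g)\,\frac{\sigma}{\mathbb E'\sigma}.$$
Since $0<\sigma/\mathbb E'\sigma\le3$, we have $\ell_g\in[0,1]$. Moreover, $\mathbb E'\ell_g=\sum_iz_{ig}$ and $\sum_g\ell_g=\sum_i\chi_iz_i(U)$.

Apply Lemma 4.2 and replace $(\chi_iz_{ig})$ by $Y$. Each agent keeps her total mass on goods she accepts, and keeps her expected vector. No good is overallocated. This is a plan. ∎

## 6 Near-Consensus Profiles

In this section $\Phi=O(1)$.

### 6.1 The Structure of the Profile

Pass to a subsequence along which $\operatorname{avg}(1-w_i)$ converges to a limit $F$. Fix $\eta>0$ with $\eta\le\min(\gamma/10,1/100)$, and also $\eta\le F/20$ if $F>0$.

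Again let the bulk $U$ be the set of goods that lie in at least $(1-\eta)n$ exempt sets. Put
$$k=n-|U|,\qquad k^-=\max(-k,0),\qquad h_i=|U\setminus S_i|.$$
Then
$$e_i+|S_i\setminus U|=k+h_i. \tag{8}$$
In particular $h_i\ge k^-$. Let $P\supseteq U$ be the set of goods accepted by more than $n/K^3$ agents, and let $C=P\setminus U$.

**Lemma 6.1.**

- *(a) $|k|=O(1)$ and $\operatorname{avg}\sqrt{h_i}=O(1)$. Agent $i$ accepts $O(h_i+1)$ goods outside $U$.*
- *(b) There is a constant $c_0\in(0,1/2]$ such that $\frac\theta2\bar\pi_i(g)\ge2c_0$ for all $i$ and all $g\notin U$. Every good outside $P$ lies in every $Z_{ij}$.*
- *(c) $|C|=O(K^9)$, so $2^{|C|}=n^{o(1)}$.*
- *(d) There is $t\in[n^{0.01},n^{0.02}]$ such that the fraction of agents with $h_i>t$ is $O(t^{-1/2}/\log n)$.*

*Proof.* Let $S^*$ be the exempt set of an agent who attains $\Phi$. The averages over $j$ of $|S^*\setminus T_j|$ and of $|S^*\setminus S_j|/\omega(e_j)$ are both $O(1)$. Since $|S^*\setminus S_j|\ge e_j-\Phi$, the second bound gives $\operatorname{avg}\sqrt{e_j}=O(1)$. Also
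$$|S^*\triangle S_j|\le2|S^*\setminus T_j|+e_j+\Phi.$$
So $\operatorname{avg}\sqrt{|S^*\triangle S_j|}=O(1)$. In particular, all but $\eta n/2$ agents have $|S^*\triangle S_j|=O(1)$, and hence $e_j=O(1)$.

Each good of $U\triangle S^*$ lies in $S^*\triangle S_j$ for at least $\eta n/2$ of these agents. Thus $|U\triangle S^*|=O(1)$. With (8) and Lemma 3.1, this proves (a).

Each good outside $U$ is levied at a rate $\Omega(1)$ by at least $\eta n/2$ of the same agents. This proves (b).

By (a), all but $n/(2K^3)$ agents accept only $O(K^6)$ goods outside $U$. Each good of $C$ is accepted by at least $n/(2K^3)$ of them. This proves (c).

For (d), let $\zeta(s)$ be the fraction of agents with $h_i>s$. Then
$$\int_0^\infty\sqrt s\,\zeta(s)\,\frac{ds}{s}=2\operatorname{avg}\sqrt{h_i}=O(1).$$
The stated interval has measure $0.01\ln n$ under $ds/s$, so a suitable $t$ exists. ∎

Call agent $i$ *near* if $h_i\le t$, and *far* otherwise.

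### 6.2 Accounting for the Bulk

We will construct a *scheme*. This is a finitely supported random experiment that does the following.

- It declares each near agent *active* or *passive*.
- It gives a safe vector to every active agent and every far agent. The vector of an active agent $i$ avoids $U\cap S_i$.
- It gives each passive agent $i$ a vector $y_i$ on goods outside $U$ that she accepts, with $|y_i|=o(1)$. She still needs mass $r_i=1-|y_i|$ from $U\cap S_i$. For active agents we put $y_i=0$ and $r_i=0$.
- It specifies a *reservation* $R\in[0,1]^U$, which is at least the total that these vectors take from $U$.

The reservation also accounts for marginals that are left unused. Define the following nonnegative vectors on $U$:
$$D_i=\frac{w_i}{n}\Big(1-\frac\theta4\pi_i\Big)\mathbf 1_{U\setminus S_i},\qquad D_i'=\frac{(1-w_i)\mathbf 1_U-\rho_i|_U}{n},\qquad D_i''=\frac1n\Big(1-\frac\theta4\pi_i\Big)\mathbf 1_U.$$
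The products are taken coordinatewise. Lemma 3.3(a) gives
$$|D_i'|\le\frac{\rho_i(M\setminus U)-(1-w_i)k}{n}. \tag{9}$$
Also put $\Gamma_i=\frac{\theta}{2n}\bar\pi_i(U\cap S_i)$.

**Lemma 6.2.** *A plan exists if some scheme satisfies the following conditions.*

- *(S1) Its vectors take at most one unit of each good, and the expected vector of each agent $i$ is at most $x_i$.*
- *(S2) Always $o(n)$ agents are active. Each near agent is active with probability $o(1)$, and satisfies*
$$\Pr[i\text{ active}]\ge\frac{w_i(k+h_i)}n-\Gamma_i,\qquad \mathbb E|y_i|\ge\frac{\rho_i(M\setminus U)}n.$$
- *(S3) $\mathbb ER\ge\sum_{i\text{ near}}(D_i+D_i')+\sum_{i\text{ far}}D_i''$.*
- *(S4) Always $R(U)+\sum_ir_i\le|U|$.*

*Proof.* For near $i$, put $z_{ig}=x_{ig}$ on $U\cap S_i$ and $z_{ig}=0$ on $U\setminus S_i$. By Lemma 3.3(d), $z$ satisfies the conditions of Lemma 4.2.

*Columns.* Let $R^0_g$ be the amount of $g\in U$ that the scheme's vectors actually take. By (S1), $\mathbb ER^0_g\le1-\sum_iz_{ig}$. At least $n/2$ near agents exempt $g$, so (3) gives
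$$\sum_iz_{ig}\ge\frac1n\sum_{i\text{ near}}\big(w_i\mathbf 1_{g\in S_i}+\rho_{ig}\big)+\frac{\theta}{4n}\sum_j\pi_j(g).$$
With (S3), this yields $1-\sum_iz_{ig}\le\mathbb ER_g$. So there is a constant $\kappa_g\in[0,1]$ for which
$$\ell_g=1-R_g^0-\kappa_g(R_g-R_g^0)$$
has mean $\sum_iz_{ig}$.

*Rows.* By (3), Lemma 3.3(a) and (S2), the number $\epsilon_i=z_i(U)-\mathbb Er_i$ is nonnegative. We claim that it is $o(1)$.

In any one trade, agent $j$'s levy and payment on $U$ total at most $2h_j+|b|/2$. For near $j$ this is $O(Kt)$, by Lemma 6.1(a). Far agents pay $O(n)$ each, but there are only $o(n)$ of them. Thus (2) gives $x_i(U)\le1+o(1)$. Since $\mathbb Er_i=1-o(1)$, the claim follows.

Let $\sigma=\sum_g\ell_g-\sum_ir_i$. It is nonnegative by (S4), it is always $o(n)$, and its mean is $\sum_i\epsilon_i$. Put
$$\chi_i=\frac{r_i+\epsilon_i\sigma/\mathbb E\sigma}{z_i(U)},$$
omitting the second term if $\mathbb E\sigma=0$. Then $\mathbb E\chi_i=1$, $\mathbb E|\chi_i-1|=o(1)$ and $\sum_i|\chi_i-1|=o(n)$. The total of the row sums equals $\sum_g\ell_g$.

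Lemma 4.2 now gives each near agent mass at least $r_i$ on $U\cap S_i$, within the capacities $\ell_g$ and with mean $z$. Discard the excess over $r_i$ and add the scheme's vectors. The result is a plan. ∎

### 6.3 Types and Rounds

For a near agent with $w_i>0$, put $e_i'=n-|S_i\cap P|$. Lemmas 3.3(c) and 6.1(b) give $e_i\le e_i'\le(1+2/K)e_i$. Her *type* is the pair $(e_i',S_i\cap C)$. By (8),
$$e_i'+|S_i\cap C|=k+h_i,$$
so the type determines $h_i$. We write $e_\tau,C_\tau,h_\tau$ for the data of type $\tau$.

There are at most $n^{0.03}$ types. A type, and each of its members, is *common* if the weights $w_i$ of its members total at least $n^{0.05}$. Members of the other types are *outliers*. Their weights total at most $n^{0.08}$.

The scheme samples one *round*. There are type rounds, outlier rounds, and possibly a purchase round. Near agents who are not given a role in the round are passive.

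**Type rounds.** In Section 6.5 each common agent receives a number $\mu_i$ with
$$(1-n^{-1/5})\frac{w_i}n\le\mu_i\le(1+o(1))\frac{w_i}n. \tag{10}$$
The round of a common type $\tau$ has probability $\mu_\tau=\sum_{i\in\tau}\mu_i$.

In this round, choose exactly $k+h_\tau$ members of $\tau$, including $i$ with probability $(k+h_\tau)\mu_i/\mu_\tau$. These numbers are at most $1$, so Lemma 2.1 provides such a choice. The chosen agents are active, and we assign their roles uniformly at random. Each good of $C_\tau$ goes to one of them. Each of the other $e_\tau$ agents receives $(e_i/e_\tau)\varphi_i$, which is safe.

Put $c_\tau=\theta/(16\,\omega(e_\tau))$, so that $c_\tau=\Omega(t^{-1/2})$. The round reserves $1-c_\tau$ times an average of the vectors $\mathbf 1_{U\setminus S_i}$. If $e_\tau\ge1$, the average is over the slice holders. If $e_\tau=0$, it is over all of $\tau$ with weights $\mu_i/\mu_\tau$.

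This reservation covers what the slices take from $U$. Its entries are at most $1-c_\tau$, and its total is $(1-c_\tau)h_\tau$. By (10), the expected contribution of $i$ is
$$(1-c_\tau)\mu_i\mathbf 1_{U\setminus S_i}\ge D_i.$$

### 6.4 Outlier Rounds

An outlier is served with the aid of other active agents, called *helpers*. Call an agent *standard* if she is common, $w_i\ge1/2$ and $h_i=0$. If all but $n^{0.9}$ agents are standard, helpers come from the *pool* of standard agents. Otherwise the pool consists of all near agents.

In both cases the pool misses $o(n/K^3)$ agents. So each good of $C$ is accepted by $n^{1-o(1)}$ pool members. Each helper is drawn uniformly from the eligible pool members, excluding the outlier and the helpers already chosen.

**Lemma 6.3.** *Let $i$ be an outlier with $e_i'\ge1$. There are random sets $A\subseteq X\subseteq M\setminus(S_i\cap P)$ with the following properties.*

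- *Each good of $M\setminus(S_i\cap P)$ lies in $X$ with probability $1/e_i'$.*
- *The set $A$ has marginals $(e_i/e_i')\varphi_i$, and always $v_i(A)\ge1/2-9\theta$.*
- *Always $j:=|X\cap U|=O(|C|+1)$.*
- *We can always give $\max(k-1+j,0)$ helpers disjoint bundles outside $U\cup X$, each worth at least $1/2-2\theta$ to its owner. Each helper is drawn from $n^{1-o(1)}$ eligible agents.*

*Proof.* Write $e=e_i'$, $h=h_i$, $M'=M\setminus(U\cup(S_i\cap P))$ and $k'=e-h$. Then
$$k'=n-|M\setminus M'|=k-|S_i\cap C|.$$
If $k'\ge1$, then by (1) each pool member $l$ has truncated value at least $k'$ for $M'$. Scale her truncated values down to obtain $p_l\le\min(v_l,1)$ with $p_l(M')=k'$. Let $\bar p$ be the average of the $p_l$.

List the $h$ goods of $U\setminus S_i$ first and then the goods of $M'$, in decreasing order of $\bar p$ if $k'\ge1$. Cut the list into blocks of $e$ goods. The last block may be incomplete.

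Make two copies of each listed good. The first copies have the weights $(e_i/e)\varphi_i$, and the second copies bring the total weight of each good to $1/e$. Apply Lemma 2.1 to the blocks and to $i$'s prefixes among the first copies. Let $X$ be the set of goods with a chosen copy, and $A$ the set of goods whose first copy is chosen.

Faithful rounding gives the bound on $v_i(A)$. The set $X$ has exactly one good from each complete block and at most one from the last block. So
$$j\le\lceil h/e\rceil\le\max(1,1-k')=O(|C|+1).$$

Each good of $S_i\cap C$ can serve one helper who accepts it. It therefore suffices to serve $k'-1+j$ further helpers from $M'\setminus X$. If $k'\le0$, this number is at most zero, and we use only as many goods of $S_i\cap C$ as needed.

Suppose that $k'\ge1$. Then $j\in\{0,1\}$. Let $X^-$ be $X$ without its good from the first block.

*Case 1: $\bar p(X^-)<1/2-\theta$.* Then $\bar p(X\cap M')<3/2-j-\theta$. By Markov's inequality, a constant fraction of the pool has $p_l(X\cap M')\le3/2-j$. Each such agent has
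$$p_l(M'\setminus X)\ge(k'-1+j)-1/2.$$
Draw $k'-1+j$ of them and apply Lemma 2.2.

*Case 2: $\bar p(X^-)\ge1/2-\theta$.* The first block has exactly $k'-1+j\le e-1$ goods in $M'\setminus X$. Start a bundle with each of them. Add to each bundle one good outside $X$ from every later complete block, keeping the bundles disjoint.

A bundle's good from one block is worth at least as much under $\bar p$ as $X$'s good from the next block. So each bundle has $\bar p$-value at least $1/2-\theta$. Since $p_l(M')=k'\le k=O(1)$, a constant fraction of the pool values that bundle at least $1/2-2\theta$. Draw its helper from them. ∎

Each outlier $i$ has the following rounds.

1. For each $g\in S_i\cap C$, there is a round of probability $w_i/n$ in which she receives $g$. Put $X=\{g\}$. By (1) and Lemma 2.2, any $\max(k-1,0)$ helpers can be served from $M\setminus(U\cup X)$.
2. If $e_i'\ge1$, there is a round of probability $w_ie_i'/n$ in which she receives $A$. The helpers are served as in Lemma 6.3.
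3. If $e_i'=0$, there is a round of probability $w_i/n$ in which she is passive. Put $X=U\setminus S_i$. The $k+h_i$ goods of $S_i\cap C$ go to helpers who accept them.

Each of these rounds reserves $\mathbf 1_{X\cap U}$. The expected reservation from $i$'s rounds is $(w_i/n)\mathbf 1_{U\setminus S_i}\ge D_i$. In her own rounds she is active with total probability $w_i(k+h_i)/n$. In every outlier round,
$$\#\{\text{active agents}\}-|X\cap U|\ge k,\quad\text{with equality if }k\ge1. \tag{11}$$

To leave room for the far agents, we thin each bundle in these rounds. Its owner keeps her $1/\theta$ best goods whole and a $1-\theta$ share of every other good. Each other good is worth at most $\theta$ times the bundle. So the resulting vector has margin at least $(1-2\theta)(1/2-9\theta)$, and it is safe.

Call the goods kept whole, and those of $X\cap U$, *blocked* in that round. The goods of $C$ are blocked in every round. Only $n^{o(1)}$ goods are blocked in any round.

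Let $p$ be the total probability of outlier rounds, and let $H_i$ be the probability that $i$ is a helper. Then
$$p\le n^{-0.8},\qquad H_i\le p\,n^{-1+o(1)}.$$
Put $p_{\rm out}=\sum_{i\text{ outlier}}w_i/n$. If $k\ge1$, taking expectations in (11) gives
$$\sum_iH_i=k(p-p_{\rm out}). \tag{12}$$

### 6.5 Round Probabilities and Purchased Goods

For (S2), common agents must satisfy
$$(k+h_i)\mu_i+H_i\ge(k+h_i)\frac{w_i}n-\Gamma_i. \tag{13}$$
We also have to specify the vectors $y_i$ and reserve the vectors $D_i'$. Unless stated otherwise, $y_i=0$. For near agents, Lemma 6.1(a) gives $\rho_i(M\setminus U)=O(Kt)$.

**The case $F>0$.** Put $\mu_i=w_i/n$, so that (10) and (13) hold. The remaining probability $p_0$ goes to a *purchase round*, in which all near agents are passive. Let $F'=\sum_{i\text{ near}}(1-w_i)/n$. Then $p_0\ge F'-p$, and both $p_0$ and $F'$ tend to $F$.

For each near agent with $w_i<1$, choose a good $g_i$ in the support of $b_i$. In the purchase round, give her
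$$y_i=\frac{(1-n^{-1/5})\,\rho_i|_{M\setminus U}+c_0\mathbf 1_{\{g_i\}}}{np_0}.$$
Then $\mathbb E|y_i|\ge(\rho_i(M\setminus U)+c_0/2)/n$.

These vectors take $O(K^{-2})$ of each rare good. Every other good outside $U$ lies in $C$, and they take at most $(1-n^{-1/5})F'/p_0\le1$ of it.

The round reserves $\sum_{i\text{ near}}D_i'/p_0$. By Lemma 3.3(a), each entry of this vector is at most $(\frac34F'+\eta)/p_0<0.9$. By (9),
$$\sum_{i\text{ near}}\big(|y_i|-|D_i'|/p_0\big)\ge k+c_0/2-o(1). \tag{14}$$

**The case $F=0$.** There is no purchase round. We first check that type rounds and outlier rounds fit into total probability one.

**Lemma 6.4.** *If $F=0$, there are numbers $\mu_i$ that satisfy (10) and (13) and sum to $1-p$.*

*Proof.* Let $W=1-\sum_{i\text{ common}}w_i/n$. Then $p_{\rm out}\le W=o(1)$. It suffices to find numbers $\delta_i$ for the common agents with
$$0\le\delta_i\le n^{-1/5}w_i/n,\qquad (k+h_i)\delta_i\le H_i+\Gamma_i,\qquad \sum_i\delta_i\ge p-W.$$
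We then scale the numbers $w_i/n-\delta_i$ up by a factor $1+o(1)$.

Suppose that all but $n^{0.9}$ agents are standard. Then $k\ge0$ and all helpers are standard. If $k\ge1$, take $\delta_i=H_i/k$ and use (12). If $k=0$, take $\delta_i=n^{-1/5}w_i/n$ for standard agents and $\delta_i=0$ for the others.

Now suppose that more than $n^{0.9}$ agents are not standard. If $W\ge p$, take $\delta_i=0$. Otherwise all but $2n^{0.2}$ agents are common and have $w_i\ge1/2$. So at least $n^{0.9}/2$ near agents have $h_i\ge1$. Each of them has $\pi_i(U)=\Omega(t^{-1/2})$, and hence
$$\Pi:=\operatorname{avg}_j\pi_j(U)\ge n^{-0.12}.$$

The quantity $\operatorname{avg}_j\pi_j(U\cap S_i)$ is at most $\Pi$ for every $i$, and its average over $i$ is at least $(1-\eta)\Pi$. So at least $n/2$ common agents with $w_i\ge1/2$ have $\Gamma_i\ge\theta\Pi/(4n)\ge n^{-1.17}$. Take $\delta_i=n^{-1/5}w_i/n$ for them and $\delta_i=0$ for the others. Since $k+h_i\le n^{0.03}$, all requirements hold. ∎

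Call a type round *quiet* if $h_\tau\le h_0$. By Lemma 6.1(a), we can choose the constant $h_0$ so that quiet rounds have probability at least $1-\eta/4$. In quiet rounds $c_\tau=\Omega(1)$.

For near $i$ and $g\notin U$, let $\mathcal E_{ig}$ be the event that the round is quiet, $g\notin C_\tau$, and $i$ is passive. Fewer than $(1-\eta)n$ agents exempt $g$, so $\Pr[\mathcal E_{ig}]\ge\eta/2$. Put
$$y_{ig}=\frac{\rho_{ig}}{n}\cdot\frac{\mathbf 1_{\mathcal E_{ig}}}{\Pr[\mathcal E_{ig}]}.$$
Then $\mathbb E|y_i|=\rho_i(M\setminus U)/n$. Since $F=0$, these vectors take $o(1)$ of each good in total.

Let $\lambda_i=(1-w_i)k^-/n$. For each near agent, add to the reservation the vector
$$D_i'\cdot\frac{|y_i|+\lambda_i\mathbf 1_{\rm quiet}/\Pr[\text{quiet}]}{\mathbb E|y_i|+\lambda_i}.$$
If the denominator vanishes, then $D_i'=0$ by (9), and we add nothing. This vector has mean $D_i'$ and vanishes outside quiet rounds. By (9), its total is at most $|y_i|+2\lambda_i$. It is at most $(2/\eta)D_i'$, so all these vectors together reserve $o(1)$ of each good.

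### 6.6 Far Agents

**Lemma 6.5.** *The far agents can be given safe vectors and reservations with the following properties.*

- *The expected vector of each far agent $i$ is at most $x_i$. Her reservation covers her use of $U$ and has mean $D_i''$.*
- *Her reservation totals at most $1+k^-/n$, and at most $1$ in outlier rounds.*
- *No blocked good is used or reserved. In total, the far agents use or reserve $o(t^{-1/2})$ of each good.*

*Proof.* Let
$$s_i=|S_i\setminus P|,\qquad \beta_i=w_i\mathbf 1_{S_i}+\rho_i+2c_0\mathbf 1_{S_i\setminus P}.$$
By (8), $h_i=e_i+s_i+O(|C|+1)$.

If $s_i\ge\theta e_i$, then $s_i=\Omega(t)$, and Lemma 3.3(c) forces $w_i=0$. In this case put $q_i=0$.

Otherwise $h_i\le(1+2\theta)e_i$, so $e_i=\Omega(t)$ and $\varphi_i(U)\le1$. In this case put $q_i=\hat q_i$.

In both cases, if $q_i<1$ then $|\beta_i|\ge n(1-q_i)+\Omega(t)$.

Independently of the round, choose a random set of far agents with marginals $q_i$. Use faithful rounding with weights $1/(nq_i)=O(1/t)$. Give each chosen agent her slice, with the blocked goods deleted. Give each other far agent the vector $\beta_i$, with the blocked goods deleted, scaled to mass $1$.

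Only $n^{o(1)}$ goods are blocked. So all these vectors are safe, and the last scaling factor is at most $1/(n(1-q_i))$. By (3) and (4), the expected vector is at most $x_i$, and on $U$ it is at most $D_i''$.

Let $\nu_i\ge0$ be $D_i''$ minus her expected vector on $U$. Let $\Lambda_i\ge0$ be $1+k^-/n$ minus the mass that she actually takes from $U$. Since $\pi_i(U)\ge h_i/(4\sqrt n)$,
$$|\nu_i|\le\mathbb E\Lambda_i-\Omega(h_in^{-3/2}).$$
Conditioned on any round, the mean of $\Lambda_i$ is at most
$$k^-/n+q_i+\beta_i(M\setminus U)/n=O(Kh_i/n).$$
Let $\mathcal O$ be the event that the round is not an outlier round. Since $pK=o(n^{-1/2})$, we obtain $|\nu_i|\le\mathbb E[\Lambda_i\mathbf 1_{\mathcal O}]$.

Reserve her actual use of $U$. If $\nu_i\neq0$, also reserve
$$\nu_i\,\frac{\Lambda_i\mathbf 1_{\mathcal O}}{\mathbb E[\Lambda_i\mathbf 1_{\mathcal O}]}.$$
This gives the required mean and totals.

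On $\mathcal O$, the value of $\Lambda_i$ depends only on whether $i$ was chosen. Hence each entry of her vector and of her reservation is $O(K/(nq_i))$ if she was chosen. Otherwise it is $O(K/n)$, because then $1-q_i\ge\theta$. By faithful rounding and Lemma 6.1(d), the total on any good is
$$O(K)\big(t^{-1/2}/\log n+1/t\big)=o(t^{-1/2}).\qquad∎$$

### 6.7 Verifying the Scheme

Let $R$ be the sum of the reservations in Sections 6.3–6.6. Condition (S3) holds by construction. Condition (S2) follows from (13), from the activity probabilities of the outliers, and from the choice of the vectors $y_i$.

*The entries of $R$ are at most $1$.* In a type round they are at most $1-c_\tau+o(t^{-1/2})$. There is an extra $o(1)$ only in quiet rounds, where $c_\tau=\Omega(1)$. In the purchase round they are at most $0.9+o(1)$. In an outlier round they equal $1$ on $X\cap U$ and are $o(1)$ elsewhere.

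*Condition (S1).* Goods of $U$ are covered by $R$, so consider goods outside $U$. In a type round, each good of $C_\tau$ is used exactly once, and every other good is used to an extent of at most $1-8\theta+o(1)$. In an outlier round, blocked goods are used at most once, and all others to an extent of at most $1-\theta+o(1)$. The purchase round was checked in Section 6.5. Far agents add nothing to $C$ and $o(1)$ to other goods.

For the expected vector of a near agent, compare with the terms of (3).

- Her roles in her own type or outlier rounds use at most $(1+o(1))w_i/n$ of each good of $S_i\cap C$. They use at most $(1-4\theta)w_i/n$ of each good outside $S_i$.
- Her vector $y_i$ uses at most $\rho_i/n$, plus $c_0/n$ of one good outside $U$.
- As a helper she uses at most $H_i=o(1/n)$ of each good outside $U$.

The term $\frac\theta2\bar\pi_i\ge2c_0$ in (3) covers all the excess, which lies outside $U$.

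*Condition (S4).* The far agents' reservations exceed their number by at most $k^-\cdot o(t^{-1/2})$.

In a type round, $k+h_\tau$ agents are active and the round itself reserves $(1-c_\tau)h_\tau$. Therefore
$$R(U)+\sum_ir_i\le n-k-c_\tau h_\tau+k^-\big(o(t^{-1/2})+o(1)\mathbf 1_{\rm quiet}\big).$$
This is at most $n-k=|U|$, because $h_\tau\ge k^-$.

In the purchase round, (S4) follows from (14). In an outlier round, it follows from (11).

Lemma 6.2 now gives a plan. This completes the proof of Proposition 4.3. ∎

## 7 Proof of Theorem 1

Choose $\theta$ with $10\theta\le\varepsilon$. For $m>n$ and positive reports, Proposition 4.3 and Lemma 4.1 give a lottery with marginals (2) that is $(1/2-\varepsilon)$-TPS ex-post. It allocates all goods. By Lemma 3.4, the resulting mechanism is TIE and ex-ante proportional.

For general reports, append worthless goods so that $m>n$. For each integer $r\ge1$, add $1/r$ to every value and apply the mechanism above. Output the limit of these lotteries along a fixed nonprincipal ultrafilter on the integers, with the appended goods deleted. The limit exists because the set of lotteries is compact.

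The inequalities that define truthfulness and proportionality hold for each $r$, so they hold in the limit. Every allocation in the support of the limit occurs for arbitrarily large $r$. The TPS is continuous in the values and is unaffected by worthless goods. Hence the ex-post guarantee also holds in the limit. ∎
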